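# Boundedness Is No Harder than Safety for Higher-Order Pushdown Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve games over order-$n$ pushdown systems in which a parity condition is combined with the requirement that counters stay bounded. The bound may be required to serve all plays at once, or it may depend on the play. For nested counters, and for any fixed number of counters, both problems are $n$-EXPTIME-complete. They therefore reduce in polynomial time to safety games over the same systems. To our knowledge, the second problem, which includes finitary parity games and parity games with costs, was not known to be decidable beyond order 1, and no matching upper bound was known for the first. We also show that the least uniform bound is $2n$-fold exponential in the worst case. The main tool is an order reduction that keeps track of the cost of returning from nested calls.

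**Keywords:** Boundedness Games, Safety Games, Higher-Order Pushdown Systems, Finitary Parity, Cost Automata

## 1 Introduction

A liveness property promises that something good will happen, and a deadline turns this promise into a safety property. On a finite graph, a deadline can be imposed for free. Bernet et al. [2] showed that the winner of a parity game can keep the number of odd ranks seen without a smaller rank below the size of the graph.

Recursion changes the picture. Pushdown systems model recursive programs, and order-$n$ pushdown systems, which have $n$ levels of nested stacks, model safe higher-order recursion [17]. Parity and safety games over them are both $n$-EXPTIME-complete [5, 22]. Hague, Meyer, Muskalla and Zimmermann [15], building on [13], explained this coincidence by a polynomial-time reduction from parity to safety. Their counters treat a completed call as a single step. With this convention a bound always exists, and it is small enough to be written on the stack.

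That bound says little about how long one actually waits, since a call that is counted once may run arbitrarily long. Whether a true bound exists is the subject of *boundedness games*. In the *uniform* version, one bound must hold for all plays. In the *pointwise* version, each play may have its own. The pointwise version covers $\omega B$-games [7], finitary parity games [8] and parity games with costs [12].

At order 1, Chatterjee and Fijalkow [7] proved the pointwise version decidable, by showing that a single bound eventually holds on every play. This property fails at order 2 (Example 2.2). The uniform version is decidable at every order, by a theorem of Barozzini, Clemente, Colcombet and Parys [1]. Their proof repeatedly translates two-way into one-way cost automata [3] and does not determine the complexity.

Our contribution is to settle both versions at every order. Both are $n$-EXPTIME-complete, so boundedness is no harder than safety. This holds although the least uniform bound can be $2n$-fold exponential, far beyond the $n$-fold exponential numbers that the stack encodings of [5, 15] hold. The result has two limits. It concerns systems without the collapse operation of [16]. Moreover, the resulting reduction to safety passes through Turing machines, so it is not direct in the sense of [15].

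The proof lowers the order by one at exponential cost, in the style of Walukiewicz [22] and Carayol et al. [6]. The obstacle is the cost that accumulates while many nested calls return, because no play of the reduced game contains these returns. We make the protagonist announce, at each call, how she will continue after each possible return. A finite automaton then watches all chains of announcements at once. She can keep these chains cheap by always preparing for the return with the lexicographically worst counter values. For the pointwise version, we let her renew her bound finitely often, and we show that the order reduction respects renewals.

Several ingredients have earlier sources. Summaries of calls with costs occur in the work on two-way cost automata [3]. Ordering nested counters lexicographically is an idea from the theory of cost functions [10]. Reading a deterministic parity automaton as a counter automaton is due to Bojańczyk [4] and to Colcombet and Fijalkow [9]. We include a proof of the quantitative form we need. Finitely many restarts of a bound are used in [7, 12]. A gap between the cost of deciding and the size of the bound has also been found for indexed languages by Mandel, Mascle and Zetzsche [18].

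## 2 Preliminaries

We write $[i,j]$ for $\{i,\dots,j\}$. Let $\mathrm{Exp}_0(k)=k$ and $\mathrm{Exp}_{n+1}(k)=2^{\mathrm{Exp}_n(k)}$. The order $n$ is fixed, and the polynomials denoted by $\mathrm{poly}$ may depend on it.

### 2.1 Higher-Order Stacks

An *order-0 stack* is a character from a finite alphabet $\Sigma$. An *order-$n$ stack* is a non-empty sequence $[s_1\dots s_\ell]$ of order-$(n-1)$ stacks. Its *top element* is $s_1$ and its *height* is $\ell$. Its top character is that of $s_1$.

The order-$n$ operations are $\mathit{rew}_a$ for $a\in\Sigma$, and $\mathit{push}_k$ and $\mathit{pop}_k$ for $k\in[1,n]$. They act as follows.

- $\mathit{push}_n$ duplicates the top element.
- $\mathit{pop}_n$ removes the top element. It is undefined at height 1.
- Every other operation is applied to the top element. At order 0, $\mathit{rew}_a$ replaces the character by $a$.

We write $\mathit{nop}$ for rewriting the top character to itself.

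### 2.2 Pushdown Games

An *order-$n$ arena* has a finite set $P$ of control states, each owned by Eve or Adam, an alphabet $\Sigma$, and a finite set $R$ of rules. A rule $x$ has a source state, a character, an operation, a target state, and a *rank* $\rho(x)\in[0,m]$. We take $m\ge2$ to be even. The size of the arena is $|P|+|\Sigma|+|R|+m$.

A *configuration* consists of a state and a stack. A rule is available if its source state and character match and its operation is defined. The initial configuration has a given state and a stack containing one given character.

A *history* is a finite sequence of rules, also called moves, that can be executed from the initial configuration. A *play* is a maximal such sequence, finite or infinite. The owner of the current state chooses the next move. A play is *good* if it is infinite and the least rank occurring infinitely often is even, or if it is finite and Adam is the player who cannot move.

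A strategy $\sigma$ for Eve chooses her moves depending on the history. We speak of $\sigma$-histories and $\sigma$-plays. If $hu$ is a $\sigma$-history, then $u$ is a *$\sigma$-continuation* of $h$. In a *safety game*, Eve only has to avoid a given set of states.

### 2.3 Boundedness Conditions

A *boundedness game* is an arena in which each rule $x$ also has a *counting rank* $\kappa(x)\in[0,m]$. For a sequence $u$ of moves, $\mathrm{cost}(u)$ is the supremum, over all odd $r$ and all infixes of $u$ that contain no counting rank below $r$, of the number of moves with counting rank $r$ in the infix.

Equivalently, there is one counter for each odd $r$. Counting rank $r$ increments counter $r$ if $r$ is odd, and it resets all counters of larger index. The cost is the supremum of the counter values. These are the nested counters of [2, 15], except that they are never restored from the stack. A single counter is the case where $\kappa=0,1,2$ stand for reset, increment and no action.

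**Definition 2.1 (Boundedness).** Eve wins *uniformly with bound $N$* if she has a strategy all of whose plays are good and have cost at most $N$. She wins *uniformly* if this holds for some $N$. She wins *pointwise* if she has a strategy all of whose plays are good and have finite cost.

**Example 2.2.** Consider the following order-2 game, in which all ranks $\rho$ are 0. Adam first pushes as many characters as he likes, at no cost. If he stops after $k$ characters, the system loops forever. It performs $\mathit{push}_2$, pops the $k$ characters with one increment each, and performs $\mathit{pop}_2$ with a reset. Eve wins pointwise. However, no single bound holds on all plays, even if a finite prefix of each play is ignored.

### 2.4 Monitors and Renewals

Our reductions use a second way of measuring cost, and a winning condition that subsumes both parts of Definition 2.1.

A *monitor* is a nondeterministic finite automaton that reads rules and in which some transitions are *marked*. It has no initial or final states, and we assume it has at least two states. In a game with a monitor, $\mathrm{cost}(u)$ is the supremum of the number of marks on a monitor path that reads an infix of $u$.

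For both kinds of cost, an infix costs no more than the whole sequence, a single move costs at most 1, and $\mathrm{cost}(uv)\le \mathrm{cost}(u)+\mathrm{cost}(v)$.

**Definition 2.3 (Renewal Games).** A *renewal game* is an arena with ranks $\rho$ in $[1,m]$, together with counting ranks or a monitor. A move with $\rho=1$ is a *renewal*. For a strategy $\sigma$ of Eve and a $\sigma$-history $h$, let
$$N_\sigma(h)=\sup\{\mathrm{cost}(u) \mid u \text{ is a renewal-free } \sigma\text{-continuation of } h\}.$$
The strategy is *winning* if all $\sigma$-plays are good and $N_\sigma(h)$ is finite for every $\sigma$-history $h$. Its *initial bound* is $N_\sigma(\varepsilon)$.

Intuitively, Eve commits to a bound and may replace it at each renewal. A good play has only finitely many renewals. Hence every play of a winning strategy has finite cost.

## 3 Main Result and Proof Outline

**Theorem 3.1 (Boundedness Games).** *Let $n\ge1$.*

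1. *Deciding whether Eve wins an order-$n$ boundedness game uniformly is $n$-EXPTIME-complete. So is deciding whether she wins pointwise.*
2. *If she wins $\mathcal G$ uniformly, she does so with bound $\mathrm{Exp}_{2n}(\mathrm{poly}(|\mathcal G|))$. For every $k$, there is a game of size $\mathrm{poly}(k)$ that she wins uniformly, but with no bound below $\mathrm{Exp}_{2n}(k)$.*

Reachability games over order-$n$ pushdown systems are $n$-EXPTIME-hard [5]. Exchanging the players shows the same for safety games. This gives the first corollary.

**Corollary 3.2 (From Boundedness to Safety).** *Uniform and pointwise boundedness games of order $n$ reduce in polynomial time to safety games of order $n$.*

The second corollary is proved in Appendix A.

**Corollary 3.3 (Other Conditions).** *Over order-$n$ pushdown systems, finitary parity games and parity games with costs are $n$-EXPTIME-complete. So are uniform and pointwise games with any fixed number of independent counters. If the number of counters is part of the input, these games are in $(n+1)$-EXPTIME.*

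The upper bounds follow from four lemmas. The first moves to renewal games.

**Lemma 3.4 (Renewal Reduction).** *From a boundedness game $\mathcal G$, one can construct in polynomial time two renewal games with counting ranks and of the same order. Eve wins $\mathcal G$ uniformly with bound $N$ iff she wins the first with initial bound at most $N$. She wins $\mathcal G$ pointwise iff she wins the second.*

The second lemma is the core of the paper. It lowers the order, at the price of introducing a monitor.

**Lemma 3.5 (Order Reduction).** *From an order-$n$ renewal game $\mathcal G$ with counting ranks, $n\geq 1$, one can construct in time $2^{\mathrm{poly}(|\mathcal G|)}$ an order-$(n-1)$ renewal game $\mathrm{Order}(\mathcal G)$. Its ranks lie in the same range, and it has a monitor with $\mathrm{poly}(|\mathcal G|)$ states. Eve wins $\mathcal G$ iff she wins $\mathrm{Order}(\mathcal G)$. If she wins $\mathrm{Order}(\mathcal G)$ with initial bound $M$, she wins $\mathcal G$ with initial bound at most $(M+2)^{2M+3}$.*

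The third lemma turns the monitor back into counters, so that the second can be applied again.

**Lemma 3.6 (Counter Reduction).** *From a renewal game $\mathcal H$ whose monitor has $w$ states, one can construct in time $\mathrm{poly}(|\mathcal H|)\cdot 2^{O(w\log w)}$ a renewal game $\mathrm{Counter}(\mathcal H)$ of the same order, with the same ranks $\rho$ and with counting ranks bounded by $O(w)$. Eve wins $\mathcal H$ iff she wins $\mathrm{Counter}(\mathcal H)$. If she wins $\mathrm{Counter}(\mathcal H)$ with initial bound $N$, she wins $\mathcal H$ with initial bound at most $(N+2)^e$, where $e=2^{O(w^2)}$.*

The last lemma treats finite games.

**Lemma 3.7 (Finite Games).** *An order-0 renewal game $\mathcal H$ with ranks up to $m$ and a monitor with $w$ states can be solved in time $|\mathcal H|^{\mathrm{poly}(m,w)}$. If Eve wins, she wins with initial bound at most $|\mathcal H|^{\mathrm{poly}(m,w)}$.*

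*Proof of Theorem 3.1.* Let $\mathcal G_n$ be the relevant game from Lemma 3.4. We form the chain
$$\mathcal G_n\xrightarrow{\ \mathrm{Order}\ }\mathcal H_{n-1}\xrightarrow{\ \mathrm{Counter}\ }\mathcal G_{n-1}\xrightarrow{\ \mathrm{Order}\ }\cdots\xrightarrow{\ \mathrm{Counter}\ }\mathcal G_1\xrightarrow{\ \mathrm{Order}\ }\mathcal H_0 .$$
All these games have the same winner. Below, $\mathrm{Exp}_j$ abbreviates $\mathrm{Exp}_j(\mathrm{poly}(|\mathcal G|))$.

The monitor of $\mathcal H_k$ has only $\mathrm{poly}(|\mathcal G_{k+1}|)$ states. Hence each pair of reductions costs a single exponential, and $|\mathcal G_k|\le\mathrm{Exp}_{n-k}$. The game $\mathcal H_0$ has size $\mathrm{Exp}_n$, while its ranks and the number of its monitor states are bounded by $\mathrm{Exp}_{n-1}$. Lemma 3.7 therefore solves it in time $\mathrm{Exp}_n$.

If Eve wins, she wins $\mathcal H_0$ with initial bound $\mathrm{Exp}_n$. Suppose she wins $\mathcal H_{k-1}$ with initial bound $\mathrm{Exp}_{n+k-1}$. By Lemma 3.5, she wins $\mathcal G_k$ with initial bound $\mathrm{Exp}_{n+k}$. For $k<n$, the exponent in Lemma 3.6 is at most $\mathrm{Exp}_{n-k}$, so she also wins $\mathcal H_k$ with initial bound $\mathrm{Exp}_{n+k}$. At $k=n$ we obtain $\mathrm{Exp}_{2n}$.

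For hardness, a safety game is a boundedness game with $\rho=\kappa=0$ in which the unsafe states belong to Eve and have no moves. The lower bound in item 2 is proved in Section 8. ∎

Section 4 proves Lemma 3.4. Sections 5 and 6 define $\mathrm{Order}$ and prove Lemma 3.5. Section 7 proves Lemmas 3.6 and 3.7.

## 4 Renewal Reduction

For the uniform version, we add 2 to every rank $\rho$. The resulting game has no renewals, so the initial bound of a strategy is a bound for all its plays. This proves the first half of Lemma 3.4.

For the pointwise version, we again add 2 to every rank $\rho$. In addition, after each move of $\mathcal G$ we insert a $\mathit{nop}$ move in which Eve chooses between $\rho=1$ (she renews) and $\rho=m+2$ (she declines). Both choices have $\kappa=m+2$, so they do not affect the cost. Call this game $\mathcal G^+$.

If Eve wins $\mathcal G^+$, all plays of her strategy are good and have finite cost. Omitting the inserted moves, she wins $\mathcal G$ pointwise.

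For the converse, let $W$ be the set of configurations of $\mathcal G$ from which Eve wins $\mathcal G^+$. Take a configuration $c\notin W$ and a number $N$. Consider the auxiliary game on $\mathcal G$ from $c$ in which Eve wins a play if

- it is good and has cost at most $N$, or
- it has a prefix of cost at most $N+1$ that ends in $W$.

Suppose she had a winning strategy. In $\mathcal G^+$ she could follow it, declining to renew, until the play first enters $W$. There she could renew and switch to a winning strategy for $\mathcal G^+$. Up to that renewal, the cost is at most $N+1$. So $c$ would be in $W$, which it is not. By Borel determinacy [19], Adam has a winning strategy $\theta_{c,N}$ in the auxiliary game.

Now assume that the initial configuration is not in $W$. Adam plays in phases $N=0,1,2,\dots$. In phase $N$, which starts in some $c\notin W$, he follows $\theta_{c,N}$ until the cost of the phase reaches $N+1$. The configuration at that moment is not in $W$, so the next phase can start.

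If there are infinitely many phases, the play has infinite cost. Otherwise the last phase has cost at most $N$, so it is not good, and neither is the play. Hence Eve does not win $\mathcal G$ pointwise. This proves Lemma 3.4. ∎

## 5 Order Reduction

Fix an order-$n$ renewal game $\mathcal G$ with counting ranks. A move is *internal* if its operation is neither $\mathit{push}_n$ nor $\mathit{pop}_n$. A *call* consists of a $\mathit{push}_n$ move and all later moves up to and including the matching $\mathit{pop}_n$, if there is one. Its *body* is the call without its first move.

The reduced game keeps only the top element of the stack. At a call, Eve says how the call may end, and Adam either skips the call or enters it for good. This is the scheme of [22, 6]. We add that Eve must also say how the current call may end after each possible return.

### Types and Outcomes

Let $T=[1,m]\times[0,m]$. The product $s\cdot t$ on $T$ is the componentwise minimum, with unit $\iota=(m,m)$. The *type* $\mathrm{tp}(u)\in T$ of a finite sequence of moves is the pair of its least rank and its least counting rank. The empty sequence has type $\iota$.

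A *completion* of a history $h$ is a continuation whose last move is the first to take the height below the height after $h$. Its *outcome* is the pair of the control state it reaches and its type. Let $O=P\times T$ be the set of outcomes.

For $y=(q,s)\in O$, we write $\rho(y)$ and $\kappa(y)$ for the components of $s$, and we set $t\cdot y=(q,t\cdot s)$. We call $y$ *renewal-free* if $\rho(y)>1$.

### Control States

The *main states* of $\mathrm{Order}(\mathcal G)$ are triples $(p,Z,t)$.

- The component $p\in P$ is the simulated state. Its owner owns the triple.
- The set $Z\subseteq O$ is Eve's *promise*. It lists the outcomes that a completion from the present position may have.
- The component $t\in T\cup\{\bot\}$ is the type of the part of the current call's body played so far. It is $\bot$ outside all calls, and we set $\bot\cdot s=\bot$.

The initial state is $(p_I,\emptyset,\bot)$, where $p_I$ is initial in $\mathcal G$. The initial character is unchanged.

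There are two states without moves, $\mathtt{tt}$ owned by Adam and $\mathtt{ff}$ owned by Eve. The remaining auxiliary states are introduced below.

### Rules

Every move of $\mathrm{Order}(\mathcal G)$ is given a type. The first component is its rank. The second, which we call its counting rank, is read by the monitor.

Let $x$ be a rule of $\mathcal G$ from $p$ to $p'$, of type $\tau$. When the top character matches that of $x$, the state $(p,Z,t)$ has the following moves. Their operation is $\mathit{nop}$ unless stated otherwise.

- **Step.** If $x$ is internal, perform its operation and go to $(p',\{z\mid\tau\cdot z\in Z\},t\cdot\tau)$. The type is $\tau$.

- **Return.** If $x$ performs $\mathit{pop}_n$ and $t\ne\bot$, go to $\mathtt{tt}$ if $(p',\tau)\in Z$, and to $\mathtt{ff}$ otherwise. The type is $\tau$.

- **Call.** If $x$ performs $\mathit{push}_n$, go to Eve's state $(x,Z,t)$ with type $\iota$. She then chooses a *plan*, which is a partial function $f$ from $O$ to $2^O$ such that
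$$\tau\cdot \mathrm{tp}(y)\cdot z\in Z\qquad\text{for all } y\in\mathrm{dom} f \text{ and } z\in f(y),$$
where $\mathrm{tp}(y)$ is the type component of $y$. This leads, with type $\iota$, to Adam's state $(x,Z,t,f)$. He has two kinds of move.
  - **Skip** $y=(q,s)\in\mathrm{dom}f$: go to $(q,f(y),t\cdot\tau\cdot s)$, with type $\tau\cdot s$.
  - **Enter**: go to $(p',\mathrm{dom}f,\iota)$, with type $\tau$.

The empty plan is always allowed. Outside all calls, the promise is always $\emptyset$, so all sets $f(y)$ are empty there.

An Enter move *carries* the following labelled edges between outcomes:
$$\bigl(t\cdot\tau\cdot\mathrm{tp}(y)\cdot z,\ \ \kappa(z),\ \ y\bigr)\qquad\text{for all renewal-free } y\in\mathrm{dom}f\text{ and all } z\in f(y).$$
An edge $(y',b,y)$ says that the body of the inner call may end with outcome $y$, that the rest of the current call may then have least counting rank $b$, and that the current body then has outcome $y'$. A path of edges through consecutive Enter moves thus describes a possible sequence of returns, in reverse order.

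### Monitor

For each odd $r\in[1,m]$, the monitor has a state $r$ and states $(r,y)$ for $y\in O$.

- State $r$ has a loop on every move of counting rank at least $r$. The loop is marked iff the counting rank equals $r$.
- State $(r,y')$ has an unmarked loop on every move other than Enter. On an Enter move, it has a transition to $(r,y)$ for every carried edge $(y',b,y)$ with $b\ge r$. This transition is marked iff $b=r$.

The set $O$ has polynomial size. Hence the monitor has polynomially many states, and there are exponentially many promises and plans. This gives the size bounds of Lemma 3.5.

## 6 Equivalence Result

We complete the proof of Lemma 3.5 by transferring winning strategies in both directions.

### 6.1 From $\mathcal G$ to $\mathrm{Order}(\mathcal G)$

Let $\sigma$ be winning in $\mathcal G$. For a history $h$, let $\mathrm{cnt}(h)$ be the vector whose entry at an odd $r$ is the number of moves with $\kappa=r$ in the longest suffix of $h$ that has no renewal and no counting rank below $r$. We order these vectors lexicographically, with smaller $r$ being more significant.

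**The strategy.** We define a strategy $\sigma'$. Whenever the reduced play is in a main state $(p,Z,t)$, Eve has in mind a $\sigma$-history $h$ with the following properties.

- It ends in state $p$, and its top element is the current stack.
- The component $t$ has its intended meaning for $h$.
- Every $\sigma$-completion of $h$ has its outcome in $Z$.

Initially $h=\varepsilon$, which has no completions. In her own main states, Eve chooses the rule prescribed by $\sigma$.

After a Step simulating $x$, she replaces $h$ by $hx$. If $u$ is a completion of $hx$, then $xu$ is a completion of $h$, so the invariant is kept. If a Return simulates $x$, then $x$ is itself a $\sigma$-completion of $h$, so the move leads to $\mathtt{tt}$.

At a Call simulating $x$, let $Y$ be the set of outcomes of $\sigma$-completions of $hx$. For each $y\in Y$, Eve fixes a $\sigma$-completion $w_y$ of $hx$ with outcome $y$. *If $y$ is renewal-free, she chooses $w_y$ so that $\mathrm{cnt}(hxw_y)$ is maximal.* The maximum exists, since all entries are at most $N_\sigma(h_0)$, where $h_0$ is the longest prefix of $hx$ that is empty or ends in a renewal.

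Her plan has domain $Y$, and $f(y)$ is the set of outcomes of $\sigma$-completions of $hxw_y$. This is a plan, because for each such completion $u$, the sequence $xw_yu$ is a $\sigma$-completion of $h$. She replaces $h$ by $hxw_y$ after Skip $y$, and by $hx$ after Enter. In both cases the invariant holds.

**The plays are good.** A finite $\sigma'$-play ends in $\mathtt{tt}$, or in a main state whose counterpart in $\mathcal G$ has no move and hence belongs to Adam. An infinite $\sigma'$-play corresponds to an infinite $\sigma$-play cut into finite blocks, each simulated by moves with the same least rank. So it is good as well.

**The cost is bounded.** Let $g$ be a $\sigma'$-history. The moves leading into the auxiliary states of a Call have type $\iota$, so it suffices to consider $g$ ending in a main state. Let $h$ be its history in $\mathcal G$, let $h_0$ be the longest prefix of $h$ that is empty or ends in a renewal, and let $N=N_\sigma(h_0)$. Consider a renewal-free $\sigma'$-continuation $u$ of $g$. The histories that Eve has in mind during $u$ extend $h_0$ without renewals.

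A monitor path in state $r$ reads an infix of $u$. The corresponding moves of $\mathcal G$ have no counting rank below $r$, and they contain an occurrence of $r$ for each mark. So the path has at most $N$ marks.

A monitor path through states $(r,\cdot)$ follows edges
$$(y_0,b_1,y_1),\ (y_1,b_2,y_2),\ \dots,\ (y_{k-1},b_k,y_k)$$
carried by consecutive Enter moves of $u$, where all $b_i\ge r$. The outcomes $y_1,\dots,y_k$ are renewal-free. Let $h_i$ be the history in mind after the $i$th of these Enter moves, and let $w_i$ be the completion fixed for $y_i$ at that call. Put $V_i=\mathrm{cnt}(h_iw_i)$, so that $V_i\in[0,N]^{m/2}$.

Let $1\le i<k$. The edge $(y_i,b_{i+1},y_{i+1})$ comes from a $\sigma$-completion $v$ of $h_{i+1}w_{i+1}$ whose least counting rank is $b_{i+1}$. By the definition of the edge, the moves from $h_i$ to the end of $v$ form a $\sigma$-completion of $h_i$ with outcome $y_i$. In particular, $v$ is renewal-free. The maximality of $w_i$ gives
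$$V_i\ \ge\ \mathrm{cnt}(h_{i+1}w_{i+1}v).$$

All counting ranks in $v$ are at least $r$. So $v$ leaves the entries with index below $r$ unchanged and does not decrease entry $r$. It increases entry $r$ if $b_{i+1}=r$. Restricted to the indices up to $r$, we thus have $V_i\ge V_{i+1}$, and the inequality is strict whenever $b_{i+1}=r$.

Allowing one mark for the first edge, the path has at most $(N+1)^{m/2}$ marks. Hence $N_{\sigma'}(g)\le(N+1)^{m/2}$, and $\sigma'$ is winning.

### 6.2 From $\mathrm{Order}(\mathcal G)$ to $\mathcal G$

Let $\sigma'$ be winning in $\mathrm{Order}(\mathcal G)$.

**The strategy.** We define $\sigma$ together with a *summary* $\bar h$ of each $\sigma$-history $h$. The summary is a $\sigma'$-history that ends in a main state $(p,Z,t)$. Here $p$ is the state after $h$, the stack is the top element after $h$, and $t$ has its intended meaning. After $h$, Eve chooses the rule that $\sigma'$ simulates after $\bar h$.

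The empty history has the empty summary. The summary of $hx$ is obtained as follows.

- If $x$ is internal, append the Step for $x$ to $\bar h$.
- If $x$ performs $\mathit{push}_n$, append the Call for $x$, the plan chosen by $\sigma'$, and Enter.
- If $x$ performs $\mathit{pop}_n$, it ends a call whose body has some outcome $y$. Cut $\bar h$ just before the Enter move of that call and append Skip $y$.

For the last case we need $y$ to be in the domain of the plan. This follows from the next claim, applied to the history at the start of the body.

**Lemma 6.1 (Promises Are Kept).** *If $\bar h$ ends in $(p,Z,t)$, then every $\sigma$-completion of $h$ has its outcome in $Z$.*

*Proof.* We argue by induction on the total length of $h$ and the completion, simultaneously with the definition of summaries. Write the completion as $vx$, where $x$ is the final $\mathit{pop}_n$. Then $v$ consists of internal moves and completed calls, so $\overline{hv}$ extends $\bar h$ by Steps and skipped calls.

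Each Step or skipped call has some type $s$ and replaces a promise $Z_1$ by a promise $Z_2$ with $s\cdot Z_2\subseteq Z_1$. Hence the promise $Z'$ after $\overline{hv}$ satisfies $\mathrm{tp}(v)\cdot Z'\subseteq Z$.

The Return for $x$ after $\overline{hv}$ is consistent with $\sigma'$, so it does not lead to $\mathtt{ff}$. The outcome of $x$ is therefore in $Z'$, and that of $vx$ is in $Z$. ∎

**The plays are good.** If no move is available after $h$, then none is available after $\bar h$, so the state belongs to Adam. An infinite $\sigma$-play splits into internal moves, completed calls, and $\mathit{push}_n$ moves that are never matched. The summaries of the corresponding prefixes converge to an infinite $\sigma'$-play, in which each of these blocks is simulated by moves with the same least rank. So the play is good.

**The cost is bounded.** We first consider continuations that stay at or above their starting height.

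**Lemma 6.2 (Counting).** *Let $h$ be a $\sigma$-history with $N_{\sigma'}(\bar h)\le M$. Let $u$ be a renewal-free $\sigma$-continuation of $h$ that does not go below the height after $h$, except possibly with its last move. Then $\mathrm{cost}(u)\le(M+2)^{2M+3}$.*

*Proof.* If a prefix $u'$ of $u$ does not go below the starting height, then $\overline{hu'}$ extends $\bar h$ by a renewal-free sequence. Every monitor path on that sequence has at most $M$ marks. We use this three times.

Fix an odd $r$ and an infix $v$ of $u$ with no counting rank below $r$. A *hit* is a move of $v$ with counting rank $r$. We must bound the number of hits.

Arrange $u$ as an ordered tree under inclusion. The root is $u$, the other inner nodes are the calls that start in $u$, and the leaves are the moves. Calls that are still open are cut off at the end of $u$. Delete all nodes that contain no hit, so that the leaves are the hits.

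*Every node has at most $M+2$ children.* Let $C_1,\dots,C_\ell$ be the children of a node, with $\ell\ge3$. The stretch from the start of $C_2$ to the end of $C_{\ell-1}$ lies inside $v$ and consists of internal moves and completed calls. The summary at the end of $C_{\ell-1}$ ends with a simulation of this stretch. The simulation has no counting rank below $r$, and it has an occurrence of $r$ for each of $C_2,\dots,C_{\ell-1}$. Monitor state $r$ gives $\ell-2\le M$.

Now let $A_0,\dots,A_k$ be the inner nodes on a path from the root to a leaf. Call an index $j<k$ *left* if $A_j$ has a hit before $A_{j+1}$, and *right* if $A_j$ has a hit after $A_{j+1}$.

*At most $M+1$ indices are left.* Let $i$ be the least left index. The stretch from the start of $A_{i+1}$ to just before $A_k$ lies between two hits, hence inside $v$. The summary just before $A_k$ ends with a simulation of this stretch. The simulation has no counting rank below $r$, and each left index $j>i$ contributes its own occurrence of $r$. Monitor state $r$ shows that there are at most $M$ such indices.

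*At most $M+1$ indices are right.* Let $i$ be the least right index. The calls $A_{i+1},\dots,A_k$ are completed within $u$. Everything after $A_k$, up to the end of $A_{i+1}$, lies between two hits, hence inside $v$.

For $i<j\le k$, let $y_j$ be the outcome of the body of $A_j$. It is renewal-free. For $i<j<k$, let $z_j$ be the outcome of the part of $A_j$ that follows $A_{j+1}$. Then $\kappa(z_j)\ge r$, with equality if $j$ is right.

Let $f$ be the plan for $A_{j+1}$. The summary at the end of $A_{j+1}$ has promise $f(y_{j+1})$, so Lemma 6.1 gives $z_j\in f(y_{j+1})$. Hence the Enter move of $A_{j+1}$ carries the edge $(y_j,\kappa(z_j),y_{j+1})$.

These Enter moves are consecutive Enter moves of the summary taken just after the first move of $A_k$. So the monitor has a path from $(r,y_{i+1})$ to $(r,y_k)$ with a mark for each right index $j>i$. There are at most $M$ such indices.

A node $A_j$ with two or more children has $j=k$, or $j$ is left or right. So every path meets at most $2M+3$ such nodes, and the tree has at most $(M+2)^{2M+3}$ leaves. ∎

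Finally, let $h$ be any $\sigma$-history, of height $d$, and let $u$ be a renewal-free $\sigma$-continuation. Cut $u$ after each move that takes the height to a new minimum. This gives at most $d$ pieces, each of the form required by Lemma 6.2.

The summary at the start of a piece is either $\bar h$, or it is obtained by cutting $\bar h$ just before one of its Enter moves and appending a Skip. There are finitely many such $\sigma'$-histories, and they do not depend on $u$. Let $M$ be the largest value of $N_{\sigma'}$ on them. Then
$$N_\sigma(h)\le d\,(M+2)^{2M+3}.$$
So $\sigma$ is winning. For $h=\varepsilon$ we have $d=1$ and $M=N_{\sigma'}(\varepsilon)$. This proves Lemma 3.5. ∎

## 7 Counter Reduction

### 7.1 From Monitors to Counters

Call an infinite word *calm* if the monitor has no path with infinitely many marks on any of its suffixes. We determinize this condition and read the ranks of the resulting automaton as counting ranks, following [4, 9]. We use two published results.

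- *Determinization* [20]. A Büchi automaton with $w$ states has an equivalent deterministic parity automaton with $2^{O(w\log w)}$ states and $O(w)$ ranks. It can be constructed in time polynomial in this bound and the alphabet size.
- *Factorization forests* [21]. Every non-empty word over a semigroup with $S$ elements has a factorization tree of height at most $9S$ in which each inner node either has two children or has children that all evaluate to the same idempotent.

The second result has the following consequence. For $K\ge2$, a sequence of more than $K^{9S}$ elements contains more than $K$ consecutive factors with the same idempotent product.

**Proposition 7.1.** *For a monitor with $w$ states, one can construct a deterministic parity automaton $\mathcal D$ with $2^{O(w\log w)}$ states and $O(w)$ ranks on its transitions, which accepts exactly the calm words from each of its states. Moreover, there is $e=2^{O(w^2)}$ with the following property. Suppose a finite word has monitor cost $a$, and a run of $\mathcal D$ on it has cost $b$ when its ranks are read as counting ranks. Then*
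$$b\le(a+2)^e\qquad\text{and}\qquad a\le(b+2)^e.$$

*Proof.* The words that are not calm are accepted by a Büchi automaton with $O(w)$ states. Determinize it, complement the result, and keep only the reachable states. Calmness does not depend on prefixes, so every remaining state accepts exactly the calm words.

The *profile* of a non-empty run of $\mathcal D$ on a word $u$ is the tuple $(d,d',r,X)$. Here $d$ and $d'$ are the first and last states of the run, and $r$ is its least rank. The matrix $X$ records, for each pair of monitor states, whether $u$ labels no path, only unmarked paths, or some path with a mark between them. With a zero added, profiles form a semigroup of size $S=2^{O(w^2)}$.

Suppose the profile of a run on $u$ is idempotent, so that $d=d'$. Then $r$ is odd iff $u^\omega$ is not calm. By the pigeonhole principle and idempotency, this holds iff $X$ has a marked entry on its diagonal.

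Let $K=a+2$, and suppose $b>K^{9S}$. An infix of the run splits into $b$ blocks, each with the same odd least rank. Hence more than $K$ consecutive factors share an idempotent profile with odd rank. Its marked diagonal entry gives a monitor path with more than $K$ marks, a contradiction. So $b\le(a+2)^{9S}$.

Now let $K=b+w$, and suppose $a>K^{9S}$. Take a monitor path with $a$ marks and split the infix it reads into $a$ blocks with one mark each. More than $K$ consecutive factors share an idempotent profile. Since $K\ge w$, the path is in the same monitor state at two of their boundaries, so the profile has a marked diagonal entry. Its rank is therefore odd, and the factors show that $b>K$, a contradiction. So $a\le(b+w)^{9S}\le(b+2)^{9Sw}$. We take $e=9Sw$. ∎

*Proof of Lemma 3.6.* The game $\mathrm{Counter}(\mathcal H)$ runs $\mathcal D$ in the control state. Each move keeps its rank $\rho$ and takes the rank of the transition of $\mathcal D$ as its counting rank. Histories and strategies of the two games correspond bijectively. Proposition 7.1 applies to runs from any state of $\mathcal D$, and hence to the continuations of any history. So the values $N_\sigma(h)$ in the two games satisfy its two inequalities. ∎

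### 7.2 Finite Games

*Proof of Lemma 3.7.* An order-0 game has finitely many configurations. Consider the $\omega$-regular game on $\mathcal H$ in which Eve needs every play to be good and every infinite play to be calm.

In the product with $\mathcal D$, this is a conjunction of two parity conditions, and so a Streett condition with $O(m+w)$ pairs. By the index appearance record and positional determinacy of parity games [14], it can be solved in time $|\mathcal H|^{\mathrm{poly}(m,w)}$. If Eve wins it, she has a finite-memory winning strategy whose product with the arena has $V\le|\mathcal H|^{\mathrm{poly}(m,w)}$ vertices.

If Eve wins the renewal game, all plays of her strategy have finite cost. The infinite ones are then calm, so she wins the $\omega$-regular game.

Conversely, take a finite-memory strategy as above, and suppose one of its histories has cost greater than $Vw$. On a witnessing monitor path, two marked transitions start at the same product vertex and in the same monitor state. Adam can repeat the moves between them forever, and the resulting play is not calm. This is impossible. So all histories have cost at most $Vw$, and the strategy wins the renewal game with initial bound at most $Vw$. ∎

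## 8 Lower Bound

It remains to construct the games in item 2 of Theorem 3.1. We use the counters of Cachat and Walukiewicz [5], in the form described in the section on counter encodings of [15].

For a given $k$, they encode the numbers $0,\dots,B$, for some $B\ge\mathrm{Exp}_n(k)$, in binary on the topmost order-1 stack. They come with order-$n$ reachability games of size $\mathrm{poly}(k)$, which we call *tests*. Eve wins the first test iff the topmost word is a correct encoding, and the second iff the two topmost encodings are equal. The tests depend only on the topmost order-1 stack.

With these tests, Eve can be forced to write zero, to copy the topmost number, and to increment it with detection of overflow. She writes using order-1 operations. Adam then either accepts or starts a test, which ends the game.

In our game all ranks $\rho$ are odd. Eve must therefore reach the end of a program or win a test, and in both cases Adam is left without a move. There is one counter. It is never reset, and it is incremented only by designated moves, called *ticks*.

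**Level 1.** The program $\Pi_1$ traverses the complete binary tree of depth $B$ in depth-first order. It keeps one frame for each node on the current branch, holding the depth of the node and a flag for left or right. To descend, it copies and increments the depth. An overflow signals a leaf, where the program ticks. Outside the tests, $\Pi_1$ uses only order-1 operations. If Eve writes correctly and Adam never tests, it ticks $L_1=2^B$ times.

**From level $j$ to level $j+1$, for $j<n$.** The program $\Pi_{j+1}$ first puts an end marker on the top character, performs $\mathit{push}_{j+1}$, and erases the marker in the new copy. It then runs $\Pi_j$ with two changes.

- Where $\Pi_j$ would tick, it records the control state in the top character, performs $\mathit{push}_{j+1}$, erases the record in the new copy, and continues.
- Where $\Pi_j$ would end, it ticks and performs $\mathit{pop}_{j+1}$. If this exposes the end marker, it ends. Otherwise it erases the exposed record and resumes $\Pi_j$ from the recorded state.

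At each tick of $\Pi_j$, the remainder of $\Pi_j$ is thus executed twice. So $\Pi_{j+1}$ ticks $L_{j+1}=2^{L_j}$ times. It has polynomial size, and outside the tests it uses operations of order at most $j+1$.

In the game for $\Pi_n$, Eve wins uniformly with bound $L_n$ by writing correctly. If she writes incorrectly, Adam wins by a test, and if she writes forever, she loses. Against a winning strategy, Adam can therefore force $L_n=\mathrm{Exp}_n(B)\ge\mathrm{Exp}_{2n}(k)$ ticks by never testing. ∎

## 9 Conclusion

We showed that uniform and pointwise boundedness games over order-$n$ pushdown systems are $n$-EXPTIME-complete, like safety games, while the least uniform bound can be $2n$-fold exponential. The proof never computes with the bound. It only records how nested calls can return, and it checks that all resulting chains of returns are cheap. In particular, finitary parity games and parity games with costs are decidable at every order.

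Our argument relies on calls returning one at a time, and it does not cover collapse links. We also leave open whether the reduction to safety can be made direct, and whether the extra exponential for an unrestricted number of independent counters is necessary.

## A Other Winning Conditions

We prove Corollary 3.3. All the conditions below include safety games as a special case, so only the upper bounds need an argument.

### A.1 Independent Counters

In the $\omega B$-conditions of [11, 7], there are $k$ counters. Each rule increments, resets or keeps each of them, and the cost is the supremum of the counter values.

This is the cost defined by a monitor with one state per counter. The state has a loop on every rule that does not reset the counter, and the loop is marked if the rule increments it.

By Proposition 7.1, the product with $\mathcal D$ is a boundedness game with the same uniform winner and the same pointwise winner. It has size $\mathrm{poly}(|\mathcal G|)\cdot2^{O(k\log k)}$. This is polynomial for fixed $k$ and exponential in general, so Theorem 3.1 gives both bounds.

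### A.2 Parity with Costs

In a *parity game with costs* [12], some rules are *costly*. A move of odd rank $r$ is a *request*, and it is *answered* by the first later move of even rank below $r$. Eve wins an infinite play if, for some $b$, all but finitely many requests are answered within $b$ costly moves. This implies the parity condition. *Finitary parity games* [8] are the case in which all rules are costly.

We reduce such a game to a pointwise game with one counter. The control state records the least rank of a pending request, if there is one. A move that answers this request answers all pending requests and empties the record.

After each move, Eve may *discard* the record, and the requests pending at that moment are ignored from then on. A discard has rank 1, and all original ranks are raised by 2. Her choice is made by an inserted move, which has the largest even rank if she does not discard. The counter is reset by every move after which the record is empty. It is incremented by all other costly moves.

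Suppose Eve wins the new game pointwise. Consider an infinite play of her strategy, and let $N$ be its cost. There are finitely many discards, and the original parity condition holds. Hence only finitely many requests are never answered. While a request made after the last discard is pending, the counter is not reset. If that request is answered, this happens within $N+1$ costly moves. So Eve wins the original game.

Conversely, let Eve follow a winning strategy for the original game, and let her discard whenever the counter exceeds the number of discards so far. In an infinite play, there is a $b$ such that all requests after some time are answered within $b$ costly moves.

Consider the play after a discard that is later than this time. While the record is non-empty, its value can only decrease, and each value stays for at most $b+1$ costly moves. So the counter never exceeds $m(b+1)$ again. It follows that there are finitely many discards and that the cost is finite. Hence Eve wins the new game pointwise. ∎
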